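\documentclass[journal]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\supp}{{\mathrm{supp}}}
\newcommand{\Real}{{\mathbb{R}}}

\begin{document}

\title{A Short Proof of Sparse Recovery with Orthogonal Matching Pursuit under RIP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zhang's theorem that orthogonal matching pursuit (OMP) stably recovers a $\bar{k}$-sparse signal in $O(\bar{k})$ iterations under the restricted isometry property (RIP). The proof consists of two elementary inequalities and one integration. It covers the full theorem, with a general convex objective, an arbitrary initial feature set and the original constants. It also proves more: if $\kappa$ is the restricted condition number, then after $\lceil 4\kappa\bar{k}\rceil$ iterations the objective value is no larger than that of the sparse target. This removes both the additive error in Zhang's objective bound and a logarithmic factor that he conjectured to be necessary.
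\end{abstract}

\section{Introduction}

Let $\bar{\bx}\in\Real^d$ be an unknown signal, seen only through the measurements
\[
\by = A\bar{\bx}+\text{noise},
\]
where $A\in\Real^{n\times d}$ is known. The fit of a candidate $\bx$ to these data is measured by
\begin{equation}
Q(\bx)=\|A\bx-\by\|_2^2 . \label{eq:quad}
\end{equation}
When $n<d$, a good fit does not identify the signal, and one looks for a good fit with few nonzero entries. We write
\[
\supp(\bx)=\{i:\bx_i\neq0\},\qquad \|\bx\|_0=|\supp(\bx)| .
\]
Finding the sparsest vector with a prescribed fit is NP-hard \cite{Natarajan95}. Orthogonal matching pursuit (OMP) is a greedy substitute that builds the support one index at a time.

Zhang \cite{Zhang11} proved that, under the restricted isometry property (RIP) of \cite{CandesTao05}, $O(\|\bar{\bx}\|_0)$ iterations of OMP bring both the objective value and the iterate close to those of the target. His proof, and the simpler one later given for least squares by Cohen, Dahmen and DeVore \cite{CDD17}, divide the run into stages and count the indices of the target found in each stage. This paper proves the theorem without stages and without counting the indices found.

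\section{Main Result}

We work in the setting of \cite{Zhang11}. The objective $Q$ is any differentiable convex function on $\Real^d$, and OMP means the fully corrective greedy method of Figure~\ref{fig:omp}, studied in \cite{SSZ10,Zhang11}. Ties may be broken arbitrarily. The classical algorithm is the case of (\ref{eq:quad}) with $F^{(0)}=\emptyset$.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.93\linewidth}
\begin{tabbing}
\quad\=\kill
Input: $Q$, a set $F^{(0)}\subset\{1,\ldots,d\}$, an integer $k_0\geq0$\\
$\bx^{(0)}\leftarrow\arg\min\{Q(\bx):\supp(\bx)\subset F^{(0)}\}$\\
{\bf for} $k=0,\ldots,k_0-1$\\
\> choose $j$ with $|\nabla Q(\bx^{(k)})_j|=\|\nabla Q(\bx^{(k)})\|_\infty$\\
\> $F^{(k+1)}\leftarrow F^{(k)}\cup\{j\}$\\
\> $\bx^{(k+1)}\leftarrow\arg\min\{Q(\bx):\supp(\bx)\subset F^{(k+1)}\}$\\
{\bf end}\\
Output: $\bx^{(k_0)}$
\end{tabbing}
\end{minipage}}
\caption{OMP for a convex objective}
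\label{fig:omp}
\end{figure}

The next two definitions are those of \cite{Zhang11}. Throughout, $s$ is a positive integer.

\begin{definition}[Restricted Strong Convexity Constants]
We denote by $\rho_-(s)$ and $\rho_+(s)$ constants such that
\begin{align*}
\rho_-(s)\|\bu\|_2^2
&\leq Q(\bx+\bu)-Q(\bx)-\nabla Q(\bx)^\top\bu\\
&\leq\rho_+(s)\|\bu\|_2^2
\end{align*}
whenever $\bx,\bu\in\Real^d$ and $\|\bu\|_0\leq s$.
\end{definition}

Taking $\bu$ with one nonzero entry shows that
\begin{equation}
\rho_-(s)\leq\rho_+(r)\qquad\text{for all } r,s\geq1. \label{eq:order}
\end{equation}
For the objective (\ref{eq:quad}), the middle expression in the definition equals $\|A\bu\|_2^2$. The RIP of order $s$ with constant $\delta_s$ then says that one may take $\rho_\pm(s)=1\pm\delta_s$.

\begin{definition}[Restricted Gradient Optimal Constant]
For $\bar{\bx}\in\Real^d$, put
\[
\epsilon_s(\bar{\bx})=\max\{|\nabla Q(\bar{\bx})^\top\bu| : \|\bu\|_2=1,\ \|\bu\|_0\leq s\}.
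\]
\end{definition}

This quantity plays the role of the noise level. In our main result it enters only the bound on the recovery error.

\begin{theorem}\label{thm:main}
Let $\bar{\bx}\in\Real^d$ have support $\bar{F}$. Suppose that $\rho_-(s)>0$ and
\begin{equation}
s\geq|\bar{F}\cup F^{(0)}|+4|\bar{F}\setminus F^{(0)}|\,\frac{\rho_+(1)}{\rho_-(s)} . \label{eq:cond}
\end{equation}
Then the output of OMP after $k_0=s-|\bar{F}\cup F^{(0)}|$ iterations satisfies
\[
Q(\bx^{(k_0)})\leq Q(\bar{\bx})
\]
and
\[
\|\bx^{(k_0)}-\bar{\bx}\|_2\leq\epsilon_s(\bar{\bx})/\rho_-(s).
\]
\end{theorem}
\begin{IEEEproof}
The first inequality is Lemma~\ref{lem:count}, proved in the appendix directly from the definitions. For the second, let $\bu=\bx^{(k_0)}-\bar{\bx}$. Then $\|\bu\|_0\leq|\bar{F}\cup F^{(0)}|+k_0=s$, so
\[
0\geq Q(\bx^{(k_0)})-Q(\bar{\bx})\geq\rho_-(s)\|\bu\|_2^2-\epsilon_s(\bar{\bx})\|\bu\|_2 .
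\]
Hence $\|\bu\|_2\leq\epsilon_s(\bar{\bx})/\rho_-(s)$.
\end{IEEEproof}

The main theorem of \cite{Zhang11} has a stronger hypothesis and weaker conclusions, so it follows at once.

\begin{corollary}[Zhang's theorem]\label{cor:zhang}
Let $\bar{\bx}\in\Real^d$ have support $\bar{F}$. Suppose that $\rho_-(s)>0$ and
\begin{align*}
s\geq{}&|\bar{F}\cup F^{(0)}|\\
&+4|\bar{F}\setminus F^{(0)}|\,\frac{\rho_+(1)}{\rho_-(s)}
\ln\frac{20\rho_+(|\bar{F}\setminus F^{(0)}|)}{\rho_-(s)} ,
\end{align*}
where the last term is read as zero if $\bar{F}\subset F^{(0)}$. Then, for $k_0=s-|\bar{F}\cup F^{(0)}|$,
\begin{align*}
Q(\bx^{(k_0)})&\leq Q(\bar{\bx})+2.5\,\epsilon_s(\bar{\bx})^2/\rho_-(s),\\
\|\bx^{(k_0)}-\bar{\bx}\|_2&\leq\sqrt6\,\epsilon_s(\bar{\bx})/\rho_-(s).
\end{align*}
\end{corollary}
\begin{IEEEproof}
If $\bar{F}\subset F^{(0)}$, the hypothesis is (\ref{eq:cond}). Otherwise the logarithm is at least $\ln20>1$ by (\ref{eq:order}), and (\ref{eq:cond}) again holds. Apply Theorem~\ref{thm:main}.
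\end{IEEEproof}

For compressed sensing the theorem takes the following form.

\begin{corollary}\label{cor:rip}
Let $Q$ be given by (\ref{eq:quad}), let $F^{(0)}=\emptyset$, and let $\bar{k}=\|\bar{\bx}\|_0\geq1$. If $\delta_{9\bar{k}}\leq1/3$, then
\begin{align*}
\|A\bx^{(8\bar{k})}-\by\|_2&\leq\|A\bar{\bx}-\by\|_2,\\
\|\bx^{(8\bar{k})}-\bar{\bx}\|_2&\leq\sqrt6\,\|A\bar{\bx}-\by\|_2 .
\end{align*}
\end{corollary}
\begin{IEEEproof}
Condition (\ref{eq:cond}) holds with $s=9\bar{k}$, $\rho_+(1)=4/3$ and $\rho_-(s)=2/3$, which gives the first inequality. For $\bu=\bx^{(8\bar{k})}-\bar{\bx}$, the RIP and the triangle inequality then give $\sqrt{2/3}\,\|\bu\|_2\leq\|A\bu\|_2\leq2\|A\bar{\bx}-\by\|_2$.
\end{IEEEproof}

The corresponding statement in \cite{Zhang11} assumes $\delta_{31\bar{k}}\leq1/3$ and uses $30\bar{k}$ iterations.

\section{Discussion}

We have derived Zhang's theorem from the stronger fact that OMP reaches the objective value of any sparse target, in a number of iterations linear in the sparsity and in $\rho_+(1)/\rho_-(s)$. The selection rule is used only to obtain the decrease (\ref{eq:descent}) below. The proof therefore applies unchanged to forward selection, which adds the index giving the largest decrease of $Q$. It also applies to weak OMP, which accepts any $j$ with $|\nabla Q(\bx^{(k)})_j|\geq\theta\|\nabla Q(\bx^{(k)})\|_\infty$ for a fixed $\theta\in(0,1]$, once $\rho_+(1)$ is replaced by $\rho_+(1)/\theta^2$.

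The original proof \cite{Zhang11} uses five lemmas. It sorts the entries of $\bar{\bx}$, forms dyadic truncations, and selects a scale by a stopping rule. One induction then runs over the truncations, and a second over the number of missing indices. This scheme is followed in \cite{FR13} and refined in \cite{WangShim16}; see also \cite{Foucart13} for weak OMP.

The simplest earlier proof that we know is that of Cohen, Dahmen and DeVore \cite{CDD17}, which avoids restarting the algorithm inside an induction. It still needs Zhang's one-step lemma, a decay estimate over blocks of iterations, a choice of scales from the best $k$-term errors, a bound on the number of missing indices, and a final analysis in two cases. It treats least squares, in any Hilbert space, with RIP constant at most $1/6$, and it bounds the residual by $8$ times the best $\bar{k}$-term error. The present proof uses none of these steps, and the corresponding factor in Corollary~\ref{cor:rip} is $1$.

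The ingredients of our argument are familiar. The estimates behind Lemma~\ref{lem:step} belong to the standard analysis of greedy methods \cite{DT96,SSZ10}, and they occur inside the proof of the one-step lemma of \cite{Zhang11}. The passage from objective values to the 2-norm is also as in \cite{Zhang11}. Bounding a number of steps by an integral, given a monotone lower bound on the progress per step, is an old device (see, for example, \cite{KUW88}).

What is new, to our knowledge, is to keep the strong convexity estimate as a sum over coordinates and integrate it term by term. The earlier proofs apply the Cauchy--Schwarz inequality at this point and obtain a linear convergence rate. That step discards the sizes of the individual entries of $\bar{\bx}$, which must then be brought back through truncations. In our integral, each nonzero entry contributes exactly $1/\rho_-(s)$, whatever its size.

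Zhang conjectured in the discussion section of \cite{Zhang11} that the factor $\ln(\rho_+(\bar{k})/\rho_-(s))$ in his condition is necessary for OMP. Theorem~\ref{thm:main} shows that it is not. With $\kappa$ denoting the restricted condition number, earlier analyses of OMP used $O(\kappa\bar{k}\ln(1/\eta))$ iterations to reduce the objective gap by a factor $\eta$ \cite{Natarajan95,SSZ10}, or $O(\kappa\bar{k}\ln\kappa)$ iterations to reach an error depending on $\epsilon_s(\bar{\bx})$ \cite{Zhang11,SGJN18}. Sparsity $O(\kappa\bar{k})$ with arbitrarily small additive error was first achieved by Axiotis and Sviridenko \cite{AS21}, using adaptively regularized hard thresholding. Theorem~\ref{thm:main} gives such a guarantee for OMP itself. As explained in \cite{AS21}, an example from \cite{FKT15} shows that OMP needs a linear dependence on $\kappa$. Under a small-set expansion hypothesis, no polynomial-time algorithm achieves a smaller power of $\kappa$ \cite{LMW26}.

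We do not claim that the constant $4$ in (\ref{eq:cond}) is optimal. For noiseless least squares with a very small RIP constant, Wang and Shim \cite{WangShim16} need only $\lceil2.8\bar{k}\rceil$ iterations, which is fewer than our bound gives. At RIP constant $1/3$ their bound is $\lceil15.4\bar{k}\rceil$, compared with $8\bar{k}$ here.

\appendices
\section{Technical Lemmas}

We keep the hypotheses of Theorem~\ref{thm:main}. Each iteration adds at most one index, so $|\bar{F}\cup F^{(k)}|\leq s$ for all $k\leq k_0$. Write
\[
\Delta_k=Q(\bx^{(k)})-Q(\bar{\bx}),\qquad g_k=\|\nabla Q(\bx^{(k)})\|_\infty ,
\]
and abbreviate $\lambda=\rho_-(s)$ and $\beta=\rho_+(1)$, so that $\beta\geq\lambda>0$. For $t\geq0$, define
\[
H(t)=\sum_{i\in\bar{F}\setminus F^{(0)}}\max\bigl(0,\ t|\bar{\bx}_i|-\lambda\bar{\bx}_i^2\bigr).
\]
The function $H$ is nondecreasing, and $H(0)=0$.

The first lemma says that a large gradient forces a large decrease, while a small gradient leaves little to gain.

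\begin{lemma}\label{lem:step}
For $0\leq k<k_0$,
\begin{align}
g_k^2/(4\beta)&\leq\Delta_k-\Delta_{k+1}, \label{eq:descent}\\
\Delta_k&\leq H(g_k). \label{eq:gap}
\end{align}
\end{lemma}
\begin{IEEEproof}
Let $\bx=\bx^{(k)}$, let $j$ be the index chosen at $\bx$, and let $\be_j$ be the $j$-th coordinate vector. For every $\alpha$, the vector $\bx+\alpha\be_j$ is supported in $F^{(k+1)}$, so
\[
Q(\bx^{(k+1)})\leq Q(\bx)+\alpha\nabla Q(\bx)_j+\beta\alpha^2 .
\]
Taking $\alpha=-\nabla Q(\bx)_j/(2\beta)$ gives (\ref{eq:descent}).

The gradient $\nabla Q(\bx)$ vanishes on $F^{(k)}$ by optimality, and $\bx$ vanishes off $F^{(k)}$. Since $\|\bar{\bx}-\bx\|_0\leq s$, we get
\begin{align*}
\Delta_k&\leq-\nabla Q(\bx)^\top(\bar{\bx}-\bx)-\lambda\|\bar{\bx}-\bx\|_2^2\\
&\leq\sum_{i\in\bar{F}\setminus F^{(k)}}\bigl(g_k|\bar{\bx}_i|-\lambda\bar{\bx}_i^2\bigr)\leq H(g_k),
\end{align*}
where the last step uses $F^{(0)}\subset F^{(k)}$.
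\end{IEEEproof}

The second lemma adds up the decreases made while the gradient is at most $t$, and then integrates over $t$.

\begin{lemma}\label{lem:count}
We have $Q(\bx^{(k_0)})\leq Q(\bar{\bx})$.
\end{lemma}
\begin{IEEEproof}
Suppose that $\Delta_{k_0}>0$. Then $\bar{F}\not\subset F^{(0)}$ by the optimality of $\bx^{(k_0)}$, so $k_0\geq1$ by (\ref{eq:cond}). For each $k<k_0$, Lemma~\ref{lem:step} gives $H(g_k)\geq\Delta_k\geq\Delta_{k_0}>0$, so $g_k>0$.

For every $t>0$ we have
\begin{equation}
\frac{1}{4\beta}\sum_{k<k_0:\ g_k\leq t}g_k^2\ \leq\ H(t). \label{eq:level}
\end{equation}
This is clear if the sum is empty. Otherwise let $\ell$ be its first index. By Lemma~\ref{lem:step}, the left side is at most
\[
\sum_{k=\ell}^{k_0-1}\frac{g_k^2}{4\beta}\leq\Delta_\ell-\Delta_{k_0}<H(g_\ell)\leq H(t).
\]
In particular, (\ref{eq:level}) is strict for all $t\geq g_0$.

Now integrate (\ref{eq:level}) over $(0,\infty)$ against $2t^{-3}\,dt$. In the sum on the left, each $k$ contributes
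\[
\int_{g_k}^\infty g_k^2\,\frac{2\,dt}{t^3}=1 .
\]
On the right, each $i\in\bar{F}\setminus F^{(0)}$, with $a=|\bar{\bx}_i|>0$, contributes
\[
\int_{\lambda a}^\infty(ta-\lambda a^2)\,\frac{2\,dt}{t^3}=\frac2\lambda-\frac1\lambda=\frac1\lambda .
\]
Therefore $k_0/(4\beta)<|\bar{F}\setminus F^{(0)}|/\lambda$, which contradicts (\ref{eq:cond}).
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{AS21}
K.~Axiotis and M.~Sviridenko, ``Sparse convex optimization via adaptively regularized hard thresholding,'' \emph{J. Mach. Learn. Res.}, vol.~22, no.~122, pp.~1--47, 2021.

\bibitem{CandesTao05}
E.~J. Cand\`es and T.~Tao, ``Decoding by linear programming,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~12, pp.~4203--4215, 2005.

\bibitem{CDD17}
A.~Cohen, W.~Dahmen, and R.~DeVore, ``Orthogonal matching pursuit under the restricted isometry property,'' \emph{Constr. Approx.}, vol.~45, pp.~113--127, 2017. arXiv:1506.04779.

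\bibitem{DT96}
R.~A. DeVore and V.~N. Temlyakov, ``Some remarks on greedy algorithms,'' \emph{Adv. Comput. Math.}, vol.~5, pp.~173--187, 1996.

\bibitem{FKT15}
D.~Foster, H.~Karloff, and J.~Thaler, ``Variable selection is hard,'' in \emph{Proc. Conference on Learning Theory}, 2015.

\bibitem{Foucart13}
S.~Foucart, ``Stability and robustness of weak orthogonal matching pursuits,'' in \emph{Recent Advances in Harmonic Analysis and Applications}. Springer, 2013.

\bibitem{FR13}
S.~Foucart and H.~Rauhut, \emph{A Mathematical Introduction to Compressive Sensing}. Birkh\"auser, 2013.

\bibitem{KUW88}
R.~M. Karp, E.~Upfal, and A.~Wigderson, ``The complexity of parallel search,'' \emph{J. Comput. Syst. Sci.}, vol.~36, pp.~225--253, 1988.

\bibitem{LMW26}
H.~Lin, V.~Mirrokni, and D.~P. Woodruff, ``The condition-number barrier in sparse least squares,'' arXiv:2608.02588, 2026.

\bibitem{Natarajan95}
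B.~K. Natarajan, ``Sparse approximate solutions to linear systems,'' \emph{SIAM J. Comput.}, vol.~24, no.~2, pp.~227--234, 1995.

\bibitem{SSZ10}
S.~Shalev-Shwartz, N.~Srebro, and T.~Zhang, ``Trading accuracy for sparsity in optimization problems with sparsity constraints,'' \emph{SIAM J. Optim.}, vol.~20, no.~6, pp.~2807--2832, 2010.

\bibitem{SGJN18}
R.~Somani, C.~Gupta, P.~Jain, and P.~Netrapalli, ``Support recovery for orthogonal matching pursuit: Upper and lower bounds,'' in \emph{Advances in Neural Information Processing Systems 31}, 2018.

\bibitem{WangShim16}
J.~Wang and B.~Shim, ``Exact recovery of sparse signals using orthogonal matching pursuit: How many iterations do we need?'' \emph{IEEE Trans. Signal Process.}, vol.~64, 2016. arXiv:1211.4293.

\bibitem{Zhang11}
T.~Zhang, ``Sparse recovery with orthogonal matching pursuit under RIP,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~9, pp.~6215--6221, 2011. arXiv:1005.2249.

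\end{thebibliography}

\end{document}
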